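\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Hol}{\mathop{\rm Hol}(\D)}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Necessary and Sufficient Condition for Littlewood-Paley
and Lusin Area Function Characterizations of Analytic Hardy-Type Spaces
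and Its Applications\footnotetext{2020 {\it Mathematics Subject
Classification}. Primary: 42B25; Secondary: 30H10, 42B35, 46E30.
\endgraf{\it Key words and phrases}. Hardy-type space, quasi-Banach lattice,
$g$-function, Lusin area function, outer function, Muckenhoupt weight.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small{\bf Abstract}\quad
Let $X$ be a quasi-Banach function lattice on the unit circle with the Fatou
property, and let $X_A\ne\{0\}$ be the space of those functions in the Smirnov
class whose boundary values lie in $X$. We prove that the Littlewood-Paley
$g$-function, or the Lusin area function, is bounded from $X_A$ to $X$ if and
only if the sparse averaging operators are uniformly bounded on some power
$X^\delta$, and that both functions then characterize $X_A$. This gives the
converse of a recent theorem of Abakumov, Doubtsov and Rutsky, and extends that
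theorem to lattices with no convexity. As applications, we show that the
Littlewood-Paley inequality, and likewise the Calder\'on-Zygmund multiplier
theorem, holds on the weighted analytic Hardy space $H^p(w)$ exactly when
$w\in A_\infty$.}
\end{minipage}
\end{center}

\section{Introduction}

For every $p\in(0,\infty)$, a function holomorphic in the unit disc $\D$ belongs
to the Hardy space $H^p$ if and only if its Littlewood-Paley $g$-function, or its
Lusin area function, belongs to $L^p$ on the circle $\T$. This theorem goes back
to Littlewood, Paley, Marcinkiewicz and Zygmund; for the full range of $p$, see
Calder\'on \cite{c65}, Fefferman and Stein \cite{fs72} and the exposition
\cite{p13}.

Much work has gone into replacing $L^p$ by other spaces. Weighted inequalities
were proved by Segovia and Wheeden \cite{sw73} and by Gundy and Wheeden
\cite{gw74}, and they belong to the theory of Hardy spaces with $A_\infty$
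weights \cite{gc79,st89}; see \cite{pwxz} for the unit ball. A real-variable
theory for general function lattices was developed by Sawano, Ho, Yang and Yang
\cite{shyy}. On the complex side, every function lattice $X$ on $\T$ has a
Hardy-type subspace $X_A$, and these subspaces are central to the interpolation
theory of Kalton \cite{k95} and Kislyakov \cite{k03}.

Very recently, Abakumov, Doubtsov and Rutsky \cite[Theorem 2.1]{adr} proved that
the $g$-function characterizes $X_A$ whenever $X$ has the Fatou property and, for
some $\delta>0$, $X$ is $\delta$-convex and the Hardy-Littlewood maximal operator
$M$ is bounded on the associate space $(X^\delta)'$. They point out that the
hypothesis on $M$ cannot simply be dropped, but they do not determine whether it
is necessary. To our knowledge, this was unknown even for $X=L^p(w)$ with a
general weight $w$.

Necessary conditions of this kind are familiar for operators acting on all of $X$;
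see \cite{hmw73} for weights and \cite{r14} for lattices. In that setting one can
test the operator on functions supported in an arc. Functions in $X_A$ cannot be
localized, and the $g$-function sees them only along radii. The closest necessity
result for analytic functions that we know is due to Aleman and Pel\'aez
\cite{ap12}. It concerns different estimates, in which the weight is placed
inside the square function as the modulus of an outer function.

In this paper, we determine all lattices with the Fatou property for which the
$g$-function or the area function characterizes $X_A$. In particular, the
hypothesis of \cite{adr} on $M$ is necessary, and it already follows from the
upper estimate for the $g$-function. The sections are arranged in the following
way.

In Section \ref{s2}, we fix the notions of lattices, square functions and
Carleson families, and introduce the sparse condition $(\mathrm S_\delta)$.

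In Section \ref{s3}, we assume that the $g$-function is bounded from $X_A$ to $X$
and construct, with control of the quasi-norm, analytic majorants whose
logarithms have uniformly bounded Bloch seminorms (see Theorem \ref{t3.1} below).
From them we obtain an inequality for geometric means over Carleson families (see
Proposition \ref{p3.4} below).

In Section \ref{s4}, we improve that inequality to $(\mathrm S_\delta)$ and show,
conversely, that $(\mathrm S_\delta)$ implies both square function
characterizations. This yields the main result (see Theorem \ref{t4.1} below).

In Section \ref{s5}, we prove that, for lattices with some convexity, the same
condition is equivalent to the boundedness of Calder\'on-Zygmund multipliers on
$X_A$ (see Theorem \ref{t5.1} below), and that for $L^p(w)$ it means
$w\in A_\infty$ (see Corollary \ref{c5.2} below).

Let us indicate the origin of the methods. Fixed point theorems were used to
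produce regular majorants by Kislyakov \cite{k03} and Rutsky \cite{r14}. Here the
fixed point is an outer function which dominates its own $g$-function, and the
main step is to show that this radial information forces a Bloch estimate.
Section \ref{s4} uses Rubio de Francia's iteration \cite{rdf84}, together with a
nonlinear version of it for an operator that is not yet known to be bounded. The
sufficiency proof combines division by an outer majorant, in the spirit of
\cite{cv00}, with a local oscillation argument of the type introduced by Lerner
\cite{l10}.

We end this section with some notation. The letters $C$ and $c$ stand for
positive constants, which may depend on $X$ and on fixed parameters but not on
the functions or arcs involved. We write $A\ls B$ for $A\le CB$, and $A\sim B$ for
$A\ls B\ls A$. Lebesgue measure on $\T$ is normalized so that $|\T|=1$, and $dA$
is area measure. For an arc $I$ and $\delta\in(0,\infty)$, let
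$$\av{h}_I:=\frac1{|I|}\int_Ih,\qquad
\av{h}_{\delta,I}:=\av{|h|^\delta}_I^{1/\delta},\qquad
\av{h}_{0,I}:=\exp\av{\log|h|}_I .$$

\section{Lattices, square functions and Carleson families\label{s2}}

This section collects the definitions and the known facts that we need.

\begin{definition}\label{d2.1}
A \emph{quasi-Banach lattice} on $\T$ is a quasi-Banach space $X$ of measurable
functions such that $|u|\le|h|$ and $h\in X$ imply $u\in X$ and
$\|u\|_X\le\|h\|_X$. It has the \emph{Fatou property} if its closed unit ball is
closed under almost everywhere convergence. The \emph{Hardy-type space} $X_A$
consists of the functions in the Smirnov class $N^+$ whose boundary values belong
to $X$.
\end{definition}

From now on, $X$ is a quasi-Banach lattice with the Fatou property, and
$X_A\ne\{0\}$. By the Fatou property, an increasing sequence of nonnegative
functions that is bounded in $X$ has an almost everywhere finite limit, which
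obeys the same bound. Let $\kappa\ge1$ be the constant in the quasi-triangle
inequality and $a:=\log_2(2\kappa)$. Grouping terms in pairs gives
\begin{equation}\label{2.1}
\|h_1+\cdots+h_m\|_X\le(2m)^a\max_j\|h_j\|_X .
\end{equation}
The lattice $X^\delta$ is defined by
$\|h\|_{X^\delta}:=\||h|^{1/\delta}\|_X^\delta$, and the associate space $Y'$ of a
lattice $Y$ by $\|u\|_{Y'}:=\sup\{\int|uh|:\|h\|_Y\le1\}$. We call $X$
\emph{$q$-convex} if
$\|(\sum_j|h_j|^q)^{1/q}\|_X\ls(\sum_j\|h_j\|_X^q)^{1/q}$ for all finite families.
This property passes to all smaller positive exponents.

For $f\in\Hol$, $\zeta\in\T$ and $\alpha\in(1,\infty)$, let
$\Gamma_\alpha(\zeta):=\{z\in\D:|z-\zeta|<\alpha(1-|z|)\}$ and
$$g(f)(\zeta):=\left\{\int_0^1|f'(r\zeta)|^2(1-r)\,dr\right\}^{1/2},\qquad
S_\alpha(f)(\zeta):=\left\{\int_{\Gamma_\alpha(\zeta)}|f'|^2\,dA\right\}^{1/2}.$$
Let also $N_\alpha(f)(\zeta):=\sup_{\Gamma_\alpha(\zeta)}|f|$. Part (i) of the next
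lemma follows from the sub-mean value property of $|f'|^2$. Part (ii) is the
classical $g$-function theorem combined with the Hardy-Littlewood maximal theorem
(see \cite{fs72,p13}).

\begin{lemma}\label{l2.2}
Let $f\in\Hol$, $\alpha\in(1,\infty)$ and $p\in(0,\infty)$.

{\rm(i)} $g(f)\le C(\alpha)S_\alpha(f)$ on $\T$.

{\rm(ii)} If $g(f)\in L^p$, then $f\in H^p$ and
$\|N_\alpha(f)\|_{L^p}\le C(p,\alpha)[|f(0)|+\|g(f)\|_{L^p}]$.
\end{lemma}

It is often convenient to identify $\T$ with ${\mathbb R}/{\mathbb Z}$, and
$f\in\Hol$ with the function $F(z):=f(e^{2\pi iz})$ on the upper half-plane $\HH$.
We denote the class of these periodic functions by $\mathcal O$, and put
$$G(F)(x):=\left\{\int_0^\infty|F'(x+iy)|^2y\,dy\right\}^{1/2}
=\left\{\int_0^1|f'(re^{2\pi ix})|^2\,r\log\frac1r\,dr\right\}^{1/2}.$$
Comparing the two radial weights, we get
\begin{equation}\label{2.2}
G(F)\le g(f)\le\sqrt2\,G(F)+\sup_{|z|\le1/2}|f'(z)|.
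\end{equation}
If $\log v\in L^1$, then $O_v$ denotes the outer function with modulus $v$ on $\T$,
that is, the exponential of the Herglotz integral of $\log v$.

For $t\in\{0,1/3\}$, let $\cD^t$ be the grid of arcs
$[t+j2^{-k},t+(j+1)2^{-k})$ modulo $1$, where $k\ge0$ and $0\le j<2^k$. A family
$\cS\subset\cD^t$ is \emph{$\Lambda$-Carleson} if
$\sum_{J\in\cS,\,J\subset I}|J|\le\Lambda|I|$ for all $I\in\cD^t$. We write
$$\cA_\cS(u):=\sum_{I\in\cS}\av{|u|}_I\chi_I .$$
Suppose that a rule assigns to each dyadic arc a collection of disjoint proper
dyadic subarcs, called its \emph{children}. The \emph{stopping family} of the rule
consists of $\T$, its children, their children, and so on.

\begin{lemma}\label{l2.3}
{\rm(i)} Every arc $J$ lies in some $I\in\cD^0\cup\cD^{1/3}$ with $|I|\le6|J|$.

{\rm(ii)} If the children of each $I$ have total length at most $\theta|I|$, where
$\theta<1$, then the stopping family is $(1-\theta)^{-1}$-Carleson.

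{\rm(iii)} A $\Lambda$-Carleson family is the union of $\lceil2\Lambda\rceil$
families that are $2$-Carleson.

{\rm(iv)} For $u\in L^1$, there are $2$-Carleson families $\cS_t\subset\cD^t$ such
that $Mu\le12[\cA_{\cS_0}(u)+\cA_{\cS_{1/3}}(u)]$.
\end{lemma}

\begin{proof}
For (i), see \cite{m03}. Part (ii) follows by summing a geometric series.

For (iii), let $m:=\lceil2\Lambda\rceil$, let $n(I)$ be the number of members of
the family strictly containing $I$, and sort the arcs by $n(I)$ modulo $m$. The
members $J\subset I$ with $n(J)=n(I)+m$ are disjoint, and each of their points
lies in at least $m+1$ members contained in $I$. Their total length is thus at
most $\Lambda|I|/(m+1)\le|I|/2$, and we again sum a geometric series.

For (iv), take as children of $I$ the maximal dyadic $J\subset I$ with
$\av{|u|}_J>2\av{|u|}_I$, and apply (i) and (ii).
\end{proof}

\begin{definition}\label{d2.4}
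Let $\delta\in(0,1]$. We say that $X$ satisfies $(\mathrm S_\delta)$ if there is a
constant $C$ such that, for $t\in\{0,1/3\}$, all $2$-Carleson families
$\cS\subset\cD^t$ and all $h\in X$,
$$\left\|[\cA_\cS(|h|^\delta)]^{1/\delta}\right\|_X\le C\|h\|_X .$$
\end{definition}

\section{Bloch majorants\label{s3}}

In the whole of this section, we assume that, for some $K\ge1$,
\begin{equation}\label{3.1}
g(f)\in X\quad\text{and}\quad\|g(f)\|_X\le K\|f\|_X\qquad\text{for all } f\in X_A .
\end{equation}

\begin{theorem}\label{t3.1}
Under \eqref{3.1}, we have $L^\infty\subset X$, and there are constants $B$ and $C$,
depending only on $\kappa$ and $K$, with the following property. For every
positive $h$ with $\log h\in L^\infty$, there is $U\in\mathcal O$ such that

{\rm(i)} $\re U\ge\log|O_h|$ in $\HH$;

{\rm(ii)} $\|e^{U(\cdot+iy)}\|_X\le C\|h\|_X$ for all $y>0$;

{\rm(iii)} $y|U'(x+iy)|\le B$ for all $x+iy\in\HH$.
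\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{l3.2}
Under \eqref{3.1}, we have $1\in X$, and $\|f(r\,\cdot)\|_X\le18\kappa K\|f\|_X$ for
all $f\in X_A$ and $r\in[0,1)$.
\end{lemma}

\begin{proof}
Take $f\in X_A\setminus\{0\}$. Then $zf\in X_A$ is not constant, so
$\int_0^{1/2}|(zf)'(r\zeta)|^2\,dr$ is a continuous and strictly positive function
of $\zeta$. Hence $g(zf)$ is bounded below by a positive constant, and $1\in X$.

Given $r$, let $m:=\lceil1/(1-r)\rceil$ and
$J:=[1-\frac1{2m},1-\frac1{4m}]$. Then $J\subset[r,1)$ and $1-r\le2/m$. For
$\rho\in J$, we have $\rho^{m-1}\ge1/2$, and hence
$$\frac m2|f(\rho\zeta)|\le|(z^mf)'(\rho\zeta)|+|f'(\rho\zeta)|.$$
Since $\int_J(1-\rho)\,d\rho\ge(4m)^{-2}$, it follows that
$\min_{\rho\in J}|f(\rho\zeta)|\le8g(z^mf)(\zeta)+8g(f)(\zeta)$. By the
Cauchy-Schwarz inequality,
$|f(r\zeta)-f(\rho\zeta)|\le\sqrt{\log8}\,g(f)(\zeta)$ for $\rho\in J$. Therefore
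$$|f(r\zeta)|\le8g(z^mf)(\zeta)+10g(f)(\zeta).$$
It remains to apply \eqref{3.1}, noting that $\|z^mf\|_X=\|f\|_X$.
\end{proof}

\begin{lemma}\label{l3.3}
For every $A>0$, there is $B>0$ such that, if $U\in\mathcal O$ and
\begin{equation}\label{3.2}
\int_0^\infty|U'(z+is)|^2e^{2\re[U(z+is)-U(z)]}\,s\,ds\le A^2
\qquad\text{for all }z\in\HH,
\end{equation}
then $y|U'(x+iy)|\le B$ in $\HH$.
\end{lemma}

\begin{proof}
Otherwise there are $U_k\in\mathcal O$ satisfying \eqref{3.2} with
$B_k:=\sup y|U_k'(x+iy)|>k$. Replacing $U_k$ by $U_k(\cdot+i\eta_k)$ with a small
$\eta_k>0$ preserves these properties. It also makes $B_k$ finite, because the
derivative is then $O(e^{-2\pi y})$ on $\HH$. Choose $x_k+iy_k$ with
$y_k|U_k'(x_k+iy_k)|\ge B_k/2$, and let
$$V_k(z):=\frac{y_k}{B_k}U_k'(x_k+y_kz),\qquad z\in\HH .$$
Then $|V_k(z)|\le1/\im z$ and $|V_k(i)|\ge1/2$. A subsequence converges locally
uniformly to a holomorphic function $V$ with
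\begin{equation}\label{3.3}
|V(z)|\le1/\im z\qquad\text{and}\qquad V(i)\ne0 .
\end{equation}

Apply \eqref{3.2} to $U_k$ at the point $x_k+y_kz$, and substitute
$s=y_k\sigma/B_k$. This gives
$$\int_0^\infty\left|V_k\left(z+\frac{i\sigma}{B_k}\right)\right|^2
\exp\left\{-2\int_0^\sigma\im V_k\left(z+\frac{i\sigma'}{B_k}\right)d\sigma'\right\}
\sigma\,d\sigma\le A^2 .$$
By Fatou's lemma,
$|V(z)|^2\int_0^\infty e^{-2\sigma\im V(z)}\sigma\,d\sigma\le A^2$ whenever
$V(z)\neq0$. Hence $|V|\le2A\im V$ throughout $\HH$.

The harmonic function $\im V$ is thus nonnegative and does not vanish at $i$, so
it is strictly positive. Moreover, $|\arg(-iV)|\le\theta$ for some
$\theta\in(0,\pi/2)$. Choose $\gamma>1$ with $\gamma\theta<\pi/2$. Then
$H:=(-iV)^\gamma$ has positive real part. Harnack's inequality and \eqref{3.3}
give, for all $y\ge1$,
$$y^{-1}\re H(i)\le\re H(iy)\le y^{-\gamma},$$
which is impossible for large $y$.
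\end{proof}

With these lemmas at hand, we construct the majorant.

\begin{proof}[Proof of Theorem \ref{t3.1}]
The inclusion $L^\infty\subset X$ follows from Lemma \ref{l3.2}. Let
$\epsilon:=(2\kappa K)^{-1}$. For $\tau\in(0,1)$, define $G_\tau$ in the same way
as $G$, but with the integral taken over $[\tau,1/\tau]$. On the real Banach space
$C(\T)$, consider the map
$$\Phi(\psi):=\epsilon\,G_\tau(O_{h+|\psi|}).$$
Since $h$ is bounded below, $\psi\mapsto\log(h+|\psi|)$ is Lipschitz from $C(\T)$
to $L^\infty$. The Herglotz formula and the Arzel\`a-Ascoli theorem then show that
$\Phi$ is continuous and maps bounded sets to relatively compact sets.

Suppose that $\psi=\lambda\Phi(\psi)$ with $\lambda\in[0,1]$, and let $v:=h+\psi$.
Then $\psi\ge0$, and $v$ is bounded, so $O_v\in X_A$. By \eqref{2.2} and
\eqref{3.1}, $\|v\|_X\le\kappa\|h\|_X+\frac12\|v\|_X$, that is,
\begin{equation}\label{3.4}
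\|v\|_X\le2\kappa\|h\|_X .
\end{equation}
Lemma \ref{l3.2} with $r=0$ now gives $\|1\|_X\exp(\int\log v)\ls\|h\|_X$. Together
with $\log v\ge-\|\log h\|_{L^\infty}$, this yields
\begin{equation}\label{3.5}
\|\log v\|_{L^1}\le C(h),
\end{equation}
where $C(h)$ is independent of $\psi$, $\lambda$ and $\tau$. Consequently
$\|\psi\|_{L^\infty}\le C(h,\tau)$. By the Leray-Schauder-Schaefer theorem
\cite[Theorem 11.3]{gt}, $\Phi$ has a fixed point. We thus obtain a bounded function
$v_\tau$ which satisfies \eqref{3.4}, \eqref{3.5} and
$$v_\tau=h+\epsilon\,G_\tau(O_\tau),\qquad\text{where }O_\tau:=O_{v_\tau}\in\mathcal O.$$

If $\int_\tau^{1/\tau}|\vartheta(s)|^2s\,ds\le1$, then the function
$$z\longmapsto\frac1{O_\tau(z)}\int_\tau^{1/\tau}O_\tau'(z+is)\vartheta(s)\,s\,ds$$
is bounded and holomorphic in $\HH$. Its boundary values have modulus at most
$G_\tau(O_\tau)/v_\tau\le1/\epsilon$, so the same bound holds in $\HH$. Taking the
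supremum over $\vartheta$, we obtain
\begin{equation}\label{3.6}
\int_\tau^{1/\tau}|O_\tau'(z+is)|^2s\,ds\le\epsilon^{-2}|O_\tau(z)|^2,\qquad z\in\HH .
\end{equation}

By \eqref{3.5}, the functions $\log O_\tau$, viewed in the disc, are locally
uniformly bounded. Let $U\in\mathcal O$ be their limit along a sequence $\tau\to0$.
Then (i) holds since $v_\tau\ge h$. Property (ii) follows from Lemma \ref{l3.2},
\eqref{3.4} and the Fatou property. Finally, \eqref{3.6} and Fatou's lemma give
\eqref{3.2} with $A=1/\epsilon$, so (iii) follows from Lemma \ref{l3.3}.
\end{proof}

Theorem \ref{t3.1} lets us pass from \eqref{3.1} to an inequality that no longer
involves analytic functions. The polynomial growth in $\Lambda$ will be essential.

\begin{proposition}\label{p3.4}
Under \eqref{3.1}, there is a constant $C_1$ such that, for $t\in\{0,1/3\}$,
$\Lambda\ge1$, every $\Lambda$-Carleson family $\cS\subset\cD^t$ and every positive
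$h$ with $\log h\in L^\infty$,
$$\left\|\left(\sum_{I\in\cS}\av{h}_{0,I}^2\,\chi_I\right)^{1/2}\right\|_X
\le C_1\Lambda^a\|h\|_X .$$
\end{proposition}

\begin{proof}
By Lemma \ref{l2.3}(iii), \eqref{2.1} and the Fatou property, we may assume that
$\cS$ is finite and $2$-Carleson. We regard each $I\in\cS$ as a real interval
$[x_I,x_I+|I|)$.

Let $U$ be given by Theorem \ref{t3.1}. For $\eta>0$, put
$U_\eta:=U(\cdot+i\eta)$ and $F:=e^{U_\eta}$. Then $F$ is bounded and
$\|F\|_X\ls\|h\|_X$. Since $\log|O_h(\cdot+i\eta)|\to\log h$ in $L^1$, we can fix
$\eta$ so that $\av{\re U_\eta}_I\ge\av{\log h}_I-1$ for all $I\in\cS$.

Let $z=x+iy$ with $x\in I$ and $|I|/2\le y\le2|I|$. By Theorem \ref{t3.1}(iii),
$$|U_\eta(z')-U_\eta(z)|\ls1+\log(|I|/\im z')$$
on the square $\overline I\times(0,|I|]$. By Cauchy's theorem, the integral of
$U_\eta-U_\eta(z)$ over the base of this square equals, up to sign, its integral
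over the other three sides. Hence $|\av{U_\eta}_I-U_\eta(z)|\ls1$, and so
\begin{equation}\label{3.7}
\av{h}_{0,I}\ls|F(x+iy)|\qquad\text{for }x\in I\in\cS,\ \ |I|/2\le y\le2|I| .
\end{equation}

For $s\in[0,1]$, let $z_{I,s}:=x_I+s|I|+i|I|$ and $w_{I,s}:=e^{2\pi iz_{I,s}}$. Then
$|w_{I,s}|\ge e^{-2\pi}$ and $1-|w_{I,s}|\sim|I|$. For fixed $s$, the points
$w_{I,s}$, $I\in\cS$, are separated in the hyperbolic metric. Since $\cS$ is
$2$-Carleson, the masses $1-|w_{I,s}|$ placed at these points form a Carleson
measure. Both facts hold with absolute constants. By
\cite[Chapter VII, Theorem 1.1]{g07}, the finite Blaschke product $b_s$ with these
zeros satisfies $(1-|w_{I,s}|^2)|b_s'(w_{I,s})|\ge c$. Thus
$B_s(z):=b_s(e^{2\pi iz})$ satisfies $|B_s'(z_{I,s})|\ge c_0/|I|$, where $c_0$ is
absolute. Also $|B_s''(z)|\le2/(\im z)^2$. Hence there is an absolute integer
$N\ge4$ such that
\begin{equation}\label{3.8}
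\sum_{j=0}^N|B_{j/N}'(x+iy)|^2\ge\frac{c_0^2}{4|I|^2}\qquad
\text{for }x\in I\in\cS,\ \ \bigl|y-|I|\bigr|\le|I|/N .
\end{equation}

For a fixed $x$, the ranges of $y$ in \eqref{3.8} that correspond to different arcs
$I\ni x$ are disjoint. By \eqref{3.7}, \eqref{3.8} and the identity
$B_s'F=(B_sF)'-B_sF'$, we obtain
\begin{align*}
\sum_{I\in\cS}\av{h}_{0,I}^2\,\chi_I(x)
&\ls\sum_{j=0}^N\int_0^\infty|(B_{j/N}'F)(x+iy)|^2y\,dy\\
&\ls[G(F)(x)]^2+\sum_{j=0}^N[G(B_{j/N}F)(x)]^2 .
\end{align*}
Since $\|B_sF\|_X=\|F\|_X\ls\|h\|_X$, the assertion follows from \eqref{2.2} and
\eqref{3.1}.
\end{proof}

\section{Littlewood-Paley and Lusin area function characterizations of $X_A$\label{s4}}

We can now state the main result of the paper.

\begin{theorem}\label{t4.1}
Let $X$ be a quasi-Banach lattice on $\T$ with the Fatou property and
$X_A\ne\{0\}$. The following conditions are equivalent.

{\rm(i)} $g$ is bounded from $X_A$ to $X$.

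{\rm(ii)} $S_\alpha$ is bounded from $X_A$ to $X$ for some $\alpha\in(1,\infty)$.

{\rm(iii)} For every $\alpha\in(1,\infty)$ and $f\in\Hol$, the statements
$f\in X_A$, $g(f)\in X$ and $S_\alpha(f)\in X$ are equivalent, and
$$\|f\|_X\sim|f(0)|+\|g(f)\|_X\sim|f(0)|+\|S_\alpha(f)\|_X .$$

{\rm(iv)} $X$ satisfies $(\mathrm S_\delta)$ for some $\delta\in(0,1]$.

\noindent If $X$ is $q$-convex for some $q>0$, they are also equivalent to

{\rm(v)} $M$ is bounded on $(X^\delta)'$ for some $\delta\in(0,q]$.
\end{theorem}

We treat the two main implications in separate propositions.

\begin{proposition}\label{p4.2}
If \eqref{3.1} holds, then there is $\delta_0\in(0,1]$ such that $X$ satisfies
$(\mathrm S_\delta)$ for all $\delta\in(0,\delta_0]$.
\end{proposition}

\begin{proof}
Fix one of the two grids and call it $\cD$. We proceed in three steps.

\textbf{Step I}. \emph{A majorant whose logarithm is in dyadic $\mathrm{BMO}$.}
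Let $M_0v:=\sup_{I\in\cD}\av{v}_{0,I}\chi_I$, and choose $L\ge1$ such that
\begin{equation}\label{4.1}
\kappa C_1e^{1-L}(L+1)^a\le1/2 .
\end{equation}
Given a positive $h$ with $\log h\in L^\infty$, put $v_0:=h$ and
$v_{k+1}:=h+e^{-L}M_0v_k$. Since $M_0$ preserves order, this sequence increases,
and it is bounded by $(1-e^{-L})^{-1}\|h\|_{L^\infty}$. By monotone convergence,
its limit $v\in L^\infty\subset X$ satisfies
$$v=h+e^{-L}M_0v .$$
Let $\phi:=\log v$. For every $I\in\cD$, we then have
\begin{equation}\label{4.2}
\phi-\av{\phi}_I+L\ge0\quad\text{almost everywhere on }I .
\end{equation}

Take as children of $I$ the maximal dyadic $J\subset I$ with
$\av{\phi}_J>\av{\phi}_I+1$. The function in \eqref{4.2} has mean $L$ on $I$ and
mean greater than $L+1$ on each child. Hence the children have total length at most
$\frac L{L+1}|I|$, and the stopping family $\cS$ is $(L+1)$-Carleson. If $J\in\cD$
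and $I$ is the smallest member of $\cS$ containing $J$, then
$\av{\phi}_J\le\av{\phi}_I+1$. Thus
$M_0v\le e\sup_{I\in\cS}\av{v}_{0,I}\chi_I$, and Proposition \ref{p3.4} gives
$$\|M_0v\|_X\le eC_1(L+1)^a\|v\|_X .$$
By \eqref{4.1}, it follows that $\|v\|_X\le\kappa\|h\|_X+\frac12\|v\|_X$, and so
$\|v\|_X\le2\kappa\|h\|_X$.

\textbf{Step II}. \emph{From geometric means to power means.}
By \eqref{4.2}, $\av{|\phi-\av{\phi}_I|}_I\le2L$ for all $I\in\cD$. The dyadic
John-Nirenberg inequality provides $\delta_0\in(0,1]$, depending only on $L$, such
that $\av{\exp(\delta_0|\phi-\av{\phi}_I|)}_I\le2$. Hence, for
$\delta\in(0,\delta_0]$,
$$\av{h}_{\delta,I}\le\av{v}_{\delta_0,I}\le2^{1/\delta_0}\av{v}_{0,I}.$$
Now let $\cS\subset\cD$ be an arbitrary finite $2$-Carleson family, and define
$$Th:=\left(\sum_{I\in\cS}\av{h}_{\delta,I}^2\,\chi_I\right)^{1/2}.$$
Proposition \ref{p3.4}, applied to $v$, shows that $\|Th\|_X\ls\|h\|_X$, uniformly
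in $\cS$. This extends to every $h\in X$: apply it to $\min\{|h|,k\}+1/k$, let
$k\to\infty$ and use the Fatou property.

\textbf{Step III}. \emph{From $\ell^2$ sums to $\ell^\delta$ sums.}
Since $\av{u}_{\delta,I}\ge\inf_I|u|$, induction on $m$ gives
$$[T^mh(x)]^2\ge\sum_{I_1\supseteq I_2\supseteq\cdots\supseteq I_m\ni x}
\av{h}_{\delta,I_1}^2 ,$$
where $I_1,\dots,I_m$ range over $\cS$. List the members of $\cS$ containing $x$ as
$J_1\subsetneq J_2\subsetneq\cdots$. The number of chains with $I_1=J_k$ is
$\binom{k+m-2}{m-1}\ge k^{m-1}/(m-1)!$. Therefore
$$\av{h}_{\delta,J_k}\le C(m)\,k^{-(m-1)/2}\,T^mh(x).$$
Choose $m$ with $(m-1)\delta>2$, raise this to the power $\delta$ and sum over $k$.
We get $[\cA_\cS(|h|^\delta)]^{1/\delta}\ls T^mh$. By Step II, this proves the
inequality in $(\mathrm S_\delta)$ for finite families, and the Fatou property
gives it for all families.
\end{proof}

\begin{proposition}\label{p4.3}
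Suppose that $X$ satisfies $(\mathrm S_\delta)$.

{\rm(i)} There is a constant $C$ such that, for all $f\in X_A$ and
$\alpha\in(1,\infty)$,
$$|f(0)|+\|S_\alpha(f)\|_X\le C\alpha^{\frac12+\frac1\delta}\|f\|_X .$$

{\rm(ii)} If $f\in\Hol$ and $g(f)\in X$, then $f\in X_A$ and
$\|f\|_X\ls|f(0)|+\|g(f)\|_X$.
\end{proposition}

\begin{proof}
Taking $\cS=\{\T\}$, we see that $1\in X$ and that $X$ embeds continuously into
$L^\delta$. Hence $X_A$ embeds into $H^\delta$, which gives the bound for $|f(0)|$
in (i).

By Lemma \ref{l2.3}(iv), $M$ is bounded on $X^\delta$. Given $h\in X\setminus\{0\}$,
define $v$ by $v^\delta:=\sum_{k\ge0}\eta^kM^k(|h|^\delta)$. If $\eta>0$ is small
enough, depending only on $X$ and $\delta$, then
\begin{equation}\label{4.3}
v\ge|h|,\qquad\|v\|_X\ls\|h\|_X,\qquad M(v^\delta)\le\eta^{-1}v^\delta .
\end{equation}
For an arc $I$ with center $\zeta_I$, let $m_I:=\mathop{\rm ess\,inf}_Iv$ and
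$a_I:=(1-|I|)\zeta_I$. Writing $P$ for the Poisson integral, we deduce from
\eqref{4.3} that
\begin{equation}\label{4.4}
\av{v^\delta}_I\ls m_I^\delta\qquad\text{and}\qquad P[v^\delta](a_I)\ls m_I^\delta .
\end{equation}

To prove (i), we may assume that $f\neq0$ and take $h:=f$. Write $O_v=e^U$ in the
disc. Since $f\in N^+$, we have $f=bO_v$ with $\|b\|_{H^\infty}\le1$, and hence
$|f'|\le(|b'|+|U'|)|O_v|$. As $v^\delta$ is an $A_1$ weight with bounded constant,
$\|\log v\|_{\rm BMO}\ls1$. Therefore
$$d\mu:=(|b'|+|U'|)^2(1-|z|)\,dA$$
is a Carleson measure with norm $\ls1$ (see \cite[Chapter VI, Section 3]{g07}).

For $z\in\D\setminus\{0\}$, the set $\{\zeta:z\in\Gamma_\alpha(\zeta)\}$ lies in the
arc with center $z/|z|$ and length $\min\{1,\alpha(1-|z|)\}$. By Lemma
\ref{l2.3}(i), this arc lies in some $I\in\cD^0\cup\cD^{1/3}$ with
$1-|z|\le|I|\le6\alpha(1-|z|)$. Assign to $z$ the first such $I$ in a fixed
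enumeration, and let $W_I$ be the set of points assigned to $I$. For $z\in W_I$,
the Poisson kernel at $z$ is at most $C\alpha$ times the kernel at $a_I$. So
Jensen's inequality and \eqref{4.4} give
$|O_v(z)|^\delta\le P[v^\delta](z)\ls\alpha m_I^\delta$. With
$\beta_I:=\mu(W_I)/|I|$, we obtain
\begin{equation}\label{4.5}
[S_\alpha(f)]^2\ls\alpha^{1+2/\delta}\sum_{t\in\{0,1/3\}}\ \sum_{I\in\cD^t}
\beta_Im_I^2\chi_I .
\end{equation}

Fix $t$. The sets $W_J$ with $J\subset I$ are disjoint and lie in the Carleson box
over $I$. Thus there is $C_0\ge1$, independent of $\alpha$, such that, for all
$I\in\cD^t$,
$$\sum_{J\in\cD^t,\,J\subset I}\beta_J|J|\le C_0|I|\qquad\text{and}\qquad
\av{v^\delta}_I\le C_0m_I^\delta .$$
Take as children of $I$ the maximal dyadic $J\subsetneq I$ for which
$$\sum_{J\subseteq J'\subseteq I}\beta_{J'}>4C_0\qquad\text{or}\qquad
m_J^\delta>4C_0m_I^\delta ,$$
where $J'$ ranges over $\cD^t$. By Chebyshev's inequality, their total length is
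at most $|I|/2$, so the stopping family $\cS$ is $2$-Carleson. Grouping the dyadic
arcs according to the smallest member of $\cS$ containing them, we find that
$$\sum_{I\in\cD^t}\beta_Im_I^2\chi_I\le(4C_0)^{1+2/\delta}\sum_{I\in\cS}m_I^2\chi_I
\ls[\cA_\cS(v^\delta)]^{2/\delta}.$$
Together with \eqref{4.5}, $(\mathrm S_\delta)$ and \eqref{4.3}, this proves (i).

To prove (ii), we may assume that $f$ is not constant and take $h:=g(f)$. Since
$g(f)\in L^\delta$, Lemma \ref{l2.2}(ii) shows that $f\in H^\delta\subset N^+$. We
claim that, for every arc $I$,
\begin{equation}\label{4.6}
\av{|f-f(a_I)|^\delta}_I\le C_2m_I^\delta .
\end{equation}
Let $k(z):=[|I|/(1-\overline{a_I}z)]^{2/\delta}$, and define $\widetilde f$ by
$\widetilde f\,'=kf'$ and $\widetilde f(0)=0$. As $|k(r\zeta)|\ls|k(\zeta)|$, we have
$g(\widetilde f\,)\ls|k|v$ on $\T$. By Lemma \ref{l2.2}(ii) and \eqref{4.4},
$$\int_\T[N_5(\widetilde f\,)]^\delta\ls\int_\T|k|^\delta v^\delta
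\ls|I|\,P[v^\delta](a_I)\ls|I|m_I^\delta .$$
For $\zeta\in I$, the segment $[a_I,\zeta)$ lies in $\Gamma_5(\zeta)$ and has length
at most $5|I|$. On this segment, $|1/k|\ls1$ and $|(1/k)'|\ls1/|I|$. Integrating
$f'=\widetilde f\,'/k$ by parts along it, we get
$|f(\zeta)-f(a_I)|\ls N_5(\widetilde f\,)(\zeta)$ for almost every $\zeta\in I$.
This proves \eqref{4.6}.

Now take as children of $I\in\cD^0$ the maximal dyadic $J\subset I$ with
$\av{|f-f(a_I)|^\delta}_J>2C_2m_I^\delta$. By \eqref{4.6}, the stopping family $\cS$
is $2$-Carleson. By maximality and \eqref{4.6}, every child $J$ of $I$ satisfies
$$|f(a_J)-f(a_I)|^\delta\le4C_2m_I^\delta+C_2m_J^\delta .$$
Moreover, $|f-f(a_I)|^\delta\le2C_2m_I^\delta$ almost everywhere on $I$ outside its
children. Almost every point lies in only finitely many members of $\cS$, and
$a_\T=0$. Summing along these members, we obtain
$$|f-f(0)|^\delta\le5C_2\sum_{I\in\cS}m_I^\delta\chi_I\le5C_2\,\cA_\cS(v^\delta)$$
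almost everywhere. Now (ii) follows from $(\mathrm S_\delta)$ and \eqref{4.3}.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{t4.1}]
Proposition \ref{p4.2} gives (i)$\Rightarrow$(iv). Proposition \ref{p4.3} and Lemma
\ref{l2.2}(i) give (iv)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(ii) is
trivial, and (ii)$\Rightarrow$(i) follows from Lemma \ref{l2.2}(i).

Let $X$ be $q$-convex. If (i) holds, then $(\mathrm S_\delta)$ holds with
$\delta:=\min\{q,\delta_0\}$. Let $u\in(X^\delta)'$ and $h\in X^\delta$. Then
$u\in L^1$, because $1\in X$. By Lemma \ref{l2.3}(iv) and the symmetry of the
operators $\cA_\cS$,
$$\int_\T|h|\,Mu\le12\sum_{t\in\{0,1/3\}}\int_\T|u|\,\cA_{\cS_t}(h)
\ls\|u\|_{(X^\delta)'}\|h\|_{X^\delta},$$
which is (v). Conversely, if (v) holds, then $X$ is $\delta$-convex, and
\cite[Theorem 2.1]{adr} states that $\|f\|_X\sim|f(0)|+\|g(f)\|_X$ on $X_A$. This
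contains (i).
\end{proof}

\begin{remark}\label{r4.4}
The result of \cite{adr} is used only for (v)$\Rightarrow$(i). Since Lemma
\ref{l3.3} is proved by compactness, we obtain no explicit bound for $\delta_0$ in
terms of $\kappa$ and $K$.
\end{remark}

\section{The multiplier characterization and weighted Hardy spaces\label{s5}}

We now apply Theorem \ref{t4.1} to convolution operators and to weights. For
$\Theta,f\in\Hol$ and an integer $j\ge1$, let
$$(\Theta*f)(z):=\sum_{n\ge0}\widehat\Theta(n)\widehat f(n)z^n,\qquad
[\Theta]_j:=\max_{0\le l\le j}\ \sup_{z\in\D}|1-z|^{l+1}|\Theta^{(l)}(z)| .$$
Thus $[\Theta]_j<\infty$ says that $\Theta$ is an analytic Calder\'on-Zygmund kernel
of smoothness $j$.

\begin{theorem}\label{t5.1}
Let $X$ be as in Theorem \ref{t4.1} and $q$-convex for some $q>0$. Then the
conditions of Theorem \ref{t4.1} hold if and only if there are $j\ge1$ and $C$ such
that, whenever $[\Theta]_j<\infty$ and $f\in X_A$,
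\begin{equation}\label{5.1}
\Theta*f\in X_A\qquad\text{and}\qquad\|\Theta*f\|_X\le C[\Theta]_j\|f\|_X .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $q\le1$. Suppose first that $X$ satisfies $(\mathrm S_\delta)$.
We follow Stein's square function argument \cite[Chapter IV]{s70}. Choose
$j>2/\delta$, and let $[\Theta]_j\le1$, $h:=\Theta*f$ and $R:=z\,d/dz$. Then
$|R^j\Theta(z)|\ls|z||1-z|^{-j-1}$ and
$$R^{j+1}h(\rho^2\zeta)=\int_\T R^j\Theta(\rho\zeta\overline\xi)\,Rf(\rho\xi)\,d\xi .$$
By the Cauchy-Schwarz inequality,
$$|R^{j+1}h(\rho^2\zeta)|^2\ls\frac{\rho^4}{(1-\rho)^j}
\int_\T\frac{|f'(\rho\xi)|^2}{|\zeta-\rho\xi|^{j+1}}\,d\xi .$$
Let $H(z):=h(e^{2\pi iz})$ and $\zeta=e^{2\pi ix}$. Applying Hardy's inequality $j$
times and substituting $e^{-2\pi y}=\rho^2$, we obtain
\begin{align*}
[G(H)(x)]^2&\ls\int_0^\infty|H^{(j+1)}(x+iy)|^2y^{2j+1}\,dy
\ls\int_\D\left(\frac{1-|z|}{|\zeta-z|}\right)^{j+1}|f'(z)|^2\,dA(z)\\
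&\ls\sum_{k\ge1}2^{-k(j+1)}[S_{2^k}(f)(\zeta)]^2 .
\end{align*}
Since $j>2/\delta$, Proposition \ref{p4.3}(i), $q$-convexity and the Fatou property
give $\|G(H)\|_X\ls\|f\|_X$. Also,
$$\sup_{|z|\le1/2}|h'(z)|\ls\sup_{|z|\le3/4}|f(z)|\ls\|f\|_{H^\delta}\ls\|f\|_X .$$
Now \eqref{5.1} follows from \eqref{2.2} and Proposition \ref{p4.3}(ii).

Conversely, assume \eqref{5.1}. For $k\ge0$ and $|\omega|\le1$, put
$$\xi_k:=1-2^{-k}\left(\frac34+\frac\omega2\right),\qquad
\Theta_k(z):=\frac{2^{-k}z}{(1-\xi_kz)^2}.$$
Then $|\xi_k|\le1-2^{-k-2}$ and $|1-\xi_kz|\ge c(2^{-k}+|1-z|)$ in $\D$. Hence
$|\Theta_k^{(l)}(z)|\ls2^{-k}(2^{-k}+|1-z|)^{-l-2}$, and so
$[\sum_{k\le n}\pm\Theta_k]_j\ls1$, uniformly in $n$, $\omega$ and the signs.
Moreover, $(\Theta_k*f)(z)=2^{-k}zf'(\xi_kz)$. By \eqref{5.1}, Khintchine's
inequality and $q$-convexity, the function
$$\Psi_n(\omega,\zeta):=\left(\sum_{k=0}^n4^{-k}|f'(\xi_k\zeta)|^2\right)^{1/2}$$
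satisfies $\|\Psi_n(\omega,\cdot)\|_X\ls\|f\|_X$. As $\omega$ runs over
$[-1/2,1/2]$, the number $1-\xi_k$ runs over $[2^{-k-1},2^{-k}]$. Since $\Psi_n^q$ is
subharmonic in $\omega$, it follows that
$$\left\{\int_0^{1-2^{-n-1}}|f'(r\zeta)|^2(1-r)\,dr\right\}^{1/2}
\le\sup_{|\omega|\le1/2}\Psi_n(\omega,\zeta)
\ls\left\{\int_\T[\Psi_n(\omega,\zeta)]^q\,d\omega\right\}^{1/q}.$$
The last integral is a pointwise limit of Riemann sums. By $q$-convexity and the
Fatou property, the right-hand side therefore has quasi-norm $\ls\|f\|_X$. Letting
$n\to\infty$, we obtain condition (i) of Theorem \ref{t4.1}.
\end{proof}

\begin{corollary}\label{c5.2}
Let $p\in(0,\infty)$ and $\alpha\in(1,\infty)$. Let $w$ be a measurable function on
$\T$ with $0<w<\infty$ almost everywhere and
$H^p(w):=N^+\cap L^p(w)\ne\{0\}$. Each of the following holds if and only if
$w\in A_\infty$:

{\rm(i)} $\int_\T[g(f)]^pw\ls\int_\T|f|^pw$ for all $f\in H^p(w)$;

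{\rm(ii)} $\int_\T[S_\alpha(f)]^pw\ls\int_\T|f|^pw$ for all $f\in H^p(w)$;

{\rm(iii)} \eqref{5.1} holds with $X=L^p(w)$ for some $j$.
\end{corollary}

\begin{proof}
The lattice $X=L^p(w)$ is $(p/2)$-convex. For $\delta\le p/2$ and $s:=p/\delta$, we
have $(X^\delta)'=L^{s'}(w^{1-s'})$, where $1/s+1/s'=1$. By Muckenhoupt's theorem
\cite{m72}, $M$ is bounded on this space if and only if $w\in A_s$. Since
$A_\infty=\bigcup_{s\ge2}A_s$, Theorems \ref{t4.1} and \ref{t5.1} give the
assertion.
\end{proof}

\begin{remark}\label{r5.3}
The $g$-function cannot be replaced by the radial maximal function in Corollary
\ref{c5.2}. Consider the outer function $W(z):=\exp(-\log^2\frac4{1-z})$ and the
weight $w:=|W|$ on $\T$. We have $|W(z)|\sim\exp(-\log^2\frac4{|1-z|})$. Also,
$|1-re^{i\theta}|\ge|1-e^{i\theta}|\cos(\theta/2)$ for $|\theta|\le\pi/2$, while
$|1-re^{i\theta}|\ge1$ for $\pi/2\le|\theta|\le\pi$. Hence
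$w(\zeta)\ls|W(r\zeta)|$ for all $r\in[0,1)$. The classical maximal theorem, applied
to $fW^{1/p}\in H^p$, now gives
$$\int_\T\sup_{0\le r<1}|f(r\,\cdot)|^p\,w\ls\int_\T|f|^pw,\qquad f\in H^p(w).$$
However, $w$ vanishes to infinite order at $1$. It is therefore not doubling, and
$w\notin A_\infty$.
\end{remark}

\end{document}
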